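\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\cub}{cub}
\DeclareMathOperator{\chord}{chord}

\title{Boxicity, cubicity and chordality of random graphs:\\ sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boxicity and the cubicity of a graph are the least dimensions in which it is an intersection graph of axis-parallel boxes and of unit cubes. For almost all graphs, these parameters have been known only up to constant factors. We determine them asymptotically. First, we show that for fixed $p$ both the boxicity and the cubicity of $G(n,p)$ equal $n/2-(\Phi+o(1))n/\log n$ with high probability, where $\Phi=-\sum_{j\ge1}\log(1-(1-p)^j)$. Thus almost every graph asymptotically attains Roberts' upper bound for boxicity. Second, we find the leading term of both parameters whenever $p=n^{-o(1)}$ and $n(1-p)\to\infty$, including the transition at $p\asymp1/\log n$. Finally, we prove that the chordality of $G(n,p)$ is asymptotic to its chromatic number whenever $np\to\infty$ and $p$ is bounded away from one.
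\end{abstract}

\noindent\textbf{Keywords:} boxicity; cubicity; chordality; intersection graphs; random graphs.

\section{Introduction}\label{sec:intro}

Every finite graph is an intersection graph of axis-parallel boxes in some $\R^k$, and even of axis-parallel unit cubes. The least possible dimensions are its \emph{boxicity} and its \emph{cubicity}. Equivalently, these are the least numbers of interval graphs and of unit interval graphs whose intersection is the given graph. Replacing interval graphs by chordal graphs gives the \emph{chordality}. The three parameters satisfy $\chord(G)\le\bx(G)\le\cub(G)$.

When Roberts introduced boxicity and cubicity in 1969 \cite{roberts}, he showed that their maxima over graphs with $n$ vertices are $\lfloor n/2\rfloor$ and $\lfloor2n/3\rfloor$. Both are attained by complete multipartite graphs. Adiga, Chandran and Sivadasan \cite{acs} later proved that almost all graphs have boxicity of order $n$, with a constant that does not match Roberts' bound. This left a basic question open: what dimension does a typical graph require?

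We answer this question for all three parameters. For almost all graphs,
\[
\bx(G),\ \cub(G)=\frac n2-\bigl(1.2420\ldots+o(1)\bigr)\frac{n}{\log n},
\qquad
\chord(G)=(1+o(1))\frac{n}{2\log_2n}.
\]
Here $\log$ is the natural logarithm, and the constant is $-\log\prod_{j\ge1}(1-2^{-j})$. A typical graph is therefore nearly extremal for boxicity. It is far from extremal for cubicity, and requiring the boxes to be unit cubes changes neither of the first two terms.

Our first step is to describe an interval supergraph of a random graph by two short sequences of vertices, one at each end of the line. We call them \emph{chains}. Whether a chain accounts for a non-edge depends only on how one endpoint is attached to an initial segment of the chain. The first vertex of a chain is separated from all its non-neighbours, and each later vertex from only a fraction of them. The dimension is determined by how many later positions a vertex needs in order to do without a first position.

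We then construct cube representations that match the resulting lower bound. Unit intervals bring an extra difficulty, since each vertex can use only one of the two chains in a given coordinate. For the first vertices of the chains, we coordinate these choices by orienting four-cycles. The remaining constraints are met with the Lov\'asz local lemma.

The same arguments apply to $G(n,p)$ with varying $p$. For $p=c/\log n$, both parameters are asymptotic to $3cn/(6c+2\pi^2)$. Finally, a separate argument shows that the chordal supergraphs supplied by an optimal proper colouring are asymptotically best possible, as soon as the average degree diverges.

\paragraph{Relation to earlier work.}
The lower bound of \cite{acs} for the boxicity of $G(n,p)$ is $\Omega(np(1-p))$, with refinements for $p$ close to one. Upper bounds of order $np\log n$ for the boxicity and cubicity of random graphs appear in \cite{cfs,acm}.

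The closest methods come from order theory. Erd\H os, Kierstead and Trotter \cite{ekt} proved that a random bipartite poset of fixed density with $n$ elements on each level has dimension $n-\Theta(n/\log n)$, and found a change of behaviour at density $1/\log n$. Our lower bound adapts their scheme of truncating linear orders and taking a union bound over the truncations. The Euler product appears in an upper bound of Bir\'o et al.\ \cite{biro} for the same posets. Adiga, Bhowmick and Chandran \cite{abc} related poset dimension to boxicity up to constant factors. Applied to the edges between two halves of the vertex set, their argument and \cite{ekt} give $\bx(G(n,1/2))\ge(1/4-o(1))n$, which is half the true value.

McKee and Scheinerman \cite{mckee} proved that chordality is at most the chromatic number; see \cite{cms} for recent work on this parameter. We know of no earlier matching lower bound for random graphs. Our proof uses a first-moment estimate for induced subgraphs with small components, of the kind studied in \cite{broutin}.

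\paragraph{Organization of the paper.}
Section~\ref{sec:chains} translates between geometric representations and chains. Section~\ref{sec:lower} proves the lower bound for boxicity, and Section~\ref{sec:upper} the upper bound for cubicity. Section~\ref{sec:regimes} combines them in Theorems~\ref{thm:sharp} and~\ref{thm:leading}. Chordality is determined in Theorem~\ref{thm:chord} of Section~\ref{sec:chord}. Section~\ref{sec:conclusion} describes the ranges that remain open.

\section{Geometric representations and chains}\label{sec:chains}

This section fixes the notation and gives two deterministic reductions. The first extracts chains from a box representation, and the second builds a cube representation from chains.

\subsection{The model}

Let $G(n,p)$ be the random graph on $V=\{1,\ldots,n\}$ in which pairs are edges independently with probability $p=p(n)$, and put $q:=1-p$. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$. Two disjoint vertex sets are \emph{anticomplete} if no edge joins them.

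A \emph{coordinate} of a graph $G$ is a function $f:V\to\R$ with $|f(u)-f(v)|\le1$ for every edge $uv$. It \emph{separates} a pair $uv$ if $|f(u)-f(v)|>1$. By considering the centres of the cubes, $\cub(G)$ is the least number of coordinates that together separate all non-edges. One coordinate suffices for all non-edges at a given vertex $u$: take the value $0$ at $u$, the value $1$ on its neighbours, and $2$ elsewhere.

We use Chernoff bounds and two other standard tools \cite{alon-spencer}. Harris' inequality states that the intersection of increasing events in $G(n,p)$ has probability at least the product of their probabilities. The Lov\'asz local lemma states that finitely many events determined by independent coins can all be avoided if each has probability at most $\theta$, each shares a coin with at most $D-1$ others, and $e\theta D\le1$.

\subsection{From boxes to chains}

\begin{definition}[Chains]
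A \emph{chain} is a possibly empty sequence $A=(a_1,\ldots,a_L)$ of distinct vertices. Its \emph{head} is $a_1$, and the \emph{predecessors} of $a_j$ are $a_1,\ldots,a_{j-1}$. The chain \emph{covers} the pair $a_jv$ if $v$ lies outside $\{a_1,\ldots,a_j\}$ and has no neighbour in this set.
\end{definition}

\begin{lemma}[Two chains per dimension]\label{lem:box-chain}
Suppose that $G$ has no two anticomplete sets of size $\ell$. Then its non-edges can be covered by $2\bx(G)$ chains of length at most $\ell$.
\end{lemma}

\begin{proof}
Project an optimal box representation onto one axis. Order the vertices once by increasing right endpoint and once by decreasing left endpoint, and keep the first $\ell$ vertices of each order as a chain.

Suppose that the interval of $u$ lies strictly to the left of that of $v$. Let $X$ be the initial segment of the first order ending at $u$, and $Y$ the initial segment of the second order ending at $v$. Every interval in $X$ lies strictly to the left of every interval in $Y$, so $X$ and $Y$ are anticomplete. One of them has fewer than $\ell$ elements, and the corresponding chain covers $uv$. Every non-edge arises in this way on some axis.
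\end{proof}

\subsection{From chains to cubes}

\begin{lemma}[Realizing two chains]\label{lem:chain-cube}
Let $A$ and $B$ be anticomplete chains of length $L\ge1$. Let each vertex $v\notin A\cup B$ choose one of them, which it is said to \emph{face}. Then one coordinate separates all pairs between $A$ and $B$ and, for every $v\notin A\cup B$, all pairs at $v$ that are covered by the chain it faces.
\end{lemma}

\begin{proof}
Write $A=(a_j)$ and $B=(b_j)$, and set
\[
f(a_j):=-1+\frac{j-1}{2L},\qquad f(b_j):=1-\frac{j-1}{2L}.
\]
For $v\notin A\cup B$, let $r(v)\in\{0,\ldots,L\}$ be the length of the longest initial segment of the chain faced by $v$ that contains no neighbour of $v$. Put $f(v):=r(v)/(2L)$ if $v$ faces $A$, and $f(v):=-r(v)/(2L)$ otherwise.

The pairs whose values differ by more than one are exactly the pairs $a_ib_j$ and the pairs formed by a vertex $v\notin A\cup B$ and one of the first $r(v)$ entries of the chain it faces. All of them are non-edges, so $f$ is the required coordinate.
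\end{proof}

Chains of length one already give a useful bound.

\begin{proposition}[Matching bound]\label{prop:matching}
If the complement of an $n$-vertex graph $G$ has a matching of size $k$, then $\cub(G)\le n-k$.
\end{proposition}

\begin{proof}
Let the matching be $x_1y_1,\ldots,x_ky_k$. Use one coordinate for each of the $n-2k$ unmatched vertices. For each $i$, apply Lemma~\ref{lem:chain-cube} to the chains $(x_i)$ and $(y_i)$, with the following choices.

For $i<j$, orient the four-cycle $x_i,x_j,y_i,y_j$ of the complete graph cyclically. Each of $x_j,y_j$ has exactly one out-neighbour in $\{x_i,y_i\}$, and it faces this vertex in coordinate $i$. The same rule applies with $i$ and $j$ exchanged. Unmatched vertices choose arbitrarily. Every non-edge between the two matched pairs is an arc of the cycle, and is therefore separated.
\end{proof}

Either cyclic orientation works in this proof, and reversing it changes all four choices. We exploit this freedom in Section~\ref{sec:sides}.

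\section{Covering a random graph by chains}\label{sec:lower}

We now bound the boxicity from below. We assign a weight to each position in a chain, and show that a system of chains must leave a non-edge uncovered if many vertices have small total weight.

\subsection{Weights and preliminary estimates}

A vertex outside a fixed chain has a neighbour among the first $j-1$ entries with probability $1-q^{j-1}$. Accordingly, we give position $j\ge2$ the weight $-\log(1-q^{j-1})$, and define
\begin{equation}\label{eq:Phi}
\Phi=\Phi(q):=-\sum_{j\ge1}\log(1-q^j),\qquad \rho:=\frac{2\Phi(q)}{\log n}.
\end{equation}
Expanding the logarithms and using $q^{-i}-1\ge i(q^{-1}-1)$ gives
\begin{equation}\label{eq:series}
\Phi=\sum_{i\ge1}c_i,\qquad c_i:=\frac1{i(q^{-i}-1)}\le\frac{c_1}{i^2},\qquad c_1=\frac qp.
\end{equation}
Hence $q/p\le\Phi\le\pi^2q/(6p)$. By dominated convergence,
\begin{equation}\label{eq:Phi-limits}
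\Phi\sim\frac{\pi^2}{6p}\quad\text{as }p\to0,\qquad \Phi\sim q\quad\text{as }q\to0.
\end{equation}
Our main assumption is
\begin{equation}\label{eq:range}
\min\{p,q\}=n^{-o(1)}.
\end{equation}
It implies that both $\rho$ and $1/\rho$ are $n^{o(1)}$.

\begin{lemma}[Distribution of non-edges]\label{lem:basic}
Let $G=G(n,p)$ and $\ell:=\lceil3\log n/\log(1/q)\rceil$.
\begin{enumerate}
\item[(a)] Whp $G$ has no two anticomplete sets of size $\ell$.
\item[(b)] If $nq\to\infty$ and $\eps>0$ is fixed, then whp every set of at least $\eps n$ vertices spans at least $\eps^2n^2q/4$ non-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) fails with probability at most $n^{2\ell}q^{\ell^2}\le n^{-\ell}$. By a Chernoff bound, part (b) fails with probability at most $2^ne^{-\Omega(n^2q)}$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}[Lower bound for boxicity]\label{prop:lower}
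Under \eqref{eq:range}, for every fixed $\eps\in(0,1)$, whp
\[
\bx(G(n,p))\ge\frac{n}{2(1+(1+\eps)\rho)}.
\]
\end{proposition}

\begin{proof}
Put $t:=n/(1+(1+\eps)\rho)$, $\beta:=\eps/12$ and $\gamma:=\beta/4$. The number $\ell$ of Lemma~\ref{lem:basic} is $n^{o(1)}$. There are at most $(n+1)^{\ell n}=\exp(n^{1+o(1)})$ systems of $\lfloor t\rfloor$ chains of length at most $\ell$. By Lemmas~\ref{lem:box-chain} and~\ref{lem:basic}(a), it suffices to show that any fixed such system covers all non-edges with probability at most $\exp(-n^{1+\beta-o(1)})$. The estimates below are uniform over systems.

Let $Z$ be the set of vertices occurring in more than $n^\gamma$ chains, so that $|Z|\le\ell n^{1-\gamma}$. Delete $Z$ from every chain. A covered pair disjoint from $Z$ remains covered, and from now on we refer to the shortened chains. Let $W$ consist of the vertices outside $Z$ that are not heads. Since $\rho t=n^{1-o(1)}$, for large $n$ we have
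\[
|W|\ge n-t-|Z|=(1+\eps)\rho t-|Z|\ge(1+\eps/2)\rho t.
\]

For $u\in W$, let $\omega(u)$ be the sum of the weights of the positions it occupies. Each chain contributes at most $\Phi$ in total, so the average of $\omega$ over $W$ is at most
\[
\frac{t\Phi}{(1+\eps/2)\rho t}=\frac{\log n}{2+\eps}\le\Bigl(\frac12-2\beta\Bigr)\log n.
\]
By Markov's inequality, at least $2\beta|W|$ vertices of $W$ satisfy $\omega(u)\le(1/2-\beta)\log n$. Call them \emph{light}.

Let $S(u)$ consist of $u$ and its predecessors in all chains. Each such set has at most $\ell n^\gamma$ elements, and each vertex belongs to at most $\ell n^\gamma$ of them. We can therefore greedily choose a set $U$ of light vertices such that the sets $S(u)$, $u\in U$, are pairwise disjoint and
\[
|U|\ge\frac{2\beta|W|}{\ell^2n^{2\gamma}}=n^{1-2\gamma-o(1)}.
\]

For distinct $u,v\in U$, let $F_{uv}$ be the following event: $uv$ is a non-edge; in each chain containing $u$, some predecessor of $u$ is adjacent to $v$; and in each chain containing $v$, some predecessor of $v$ is adjacent to $u$. On $F_{uv}$, the non-edge $uv$ is uncovered. The conditions on predecessors are increasing and do not involve the pair $uv$. Harris' inequality gives
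\[
\Prob(F_{uv})\ge q\,e^{-\omega(u)-\omega(v)}\ge q\,n^{-1+2\beta}.
\]
Moreover, $F_{uv}$ depends only on pairs between $S(u)$ and $S(v)$, so these events are mutually independent. The probability that none occurs is at most
\[
\exp\left(-\binom{|U|}2q\,n^{-1+2\beta}\right)\le\exp\bigl(-n^{1+\beta-o(1)}\bigr).\qedhere
\]
\end{proof}

\section{Cube representations of random graphs}\label{sec:upper}

The two chains in a coordinate must be anticomplete, so they cannot be chosen independently of the graph. We find them inside small prescribed blocks of vertices, and use the pairs not contained in any block to prove coverage. Throughout this section, \eqref{eq:range} holds, $\eps\in(0,1/2)$ is fixed, $\delta:=\eps/16$, and $n$ is large.

\subsection{Choosing the chains}

For a constant $z\in(0,1)$, let $L\ge2$ be the least integer with $q^{L-1}\le z$. Put
\[
g:=\log(1/z),\qquad g_j:=-\log\bigl(1-(1-z)q^{j-1}\bigr)\in[0,g],\qquad \Phi_z:=\sum_{j=2}^Lg_j.
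\]
With the notation of \eqref{eq:series},
\[
\Phi_z=\sum_{i\ge1}(1-z)^i\bigl(1-q^{i(L-1)}\bigr)c_i\ge\Phi-\Phi\sum_{i\ge1}\frac{1-(1-z)^{i+1}}{i^2}.
\]
We can thus fix $z=z(\eps)$ so that $\Phi_z\ge(1-\eps/2)\Phi$ for every $q$. Next, define
\[
h:=\lceil q^{-L}\log^2n\rceil,\qquad m:=2h^2(L-1),\qquad N:=\left\lfloor\frac{n}{2h(1+(1-\eps)\rho)}\right\rfloor,\qquad k:=hN.
\]
Since $L\le2+g/p$ and $q^L>zq^2$, the numbers $L,h,m$ are all $n^{o(1)}$.

Designate $2k$ vertices as \emph{heads}. Call the others \emph{tails}, and denote their set by $W$. Then
\begin{equation}\label{eq:ratio}
\frac{2k}{|W|}=\frac{1+o(1)}{(1-\eps)\rho}=(1+o(1))\frac{\log n}{2(1-\eps)\Phi}.
\end{equation}
We use $N$ \emph{blocks}, each consisting of $2h$ heads and $m$ tails, with every head in exactly one block. The average number of blocks containing a tail is
\[
\Delta:=\frac{Nm}{|W|}=\frac{2k}{|W|}\,h(L-1).
\]
By \eqref{eq:ratio} and $\Phi\le2\Phi_z\le2g(L-1)$, we have $\Delta=n^{o(1)}$ and $\Delta=\Omega(\log^3n)$.

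Let $\Gamma$ be the bipartite incidence graph between vertices and blocks. A tail $u$ is \emph{regular} if, for every $v\in V\setminus\{u\}$, there is at most one path of length at most four from $u$ to $v$ in $\Gamma$. In particular, two blocks containing a regular tail have no other common vertex.

\begin{lemma}[Block system]\label{lem:blocks}
The blocks can be chosen so that every tail lies in $(1+o(1))\Delta$ blocks, uniformly, and all but at most $n^{o(1)}$ tails are regular.
\end{lemma}

\begin{proof}
Give each block an independent uniform $m$-subset of $W$. The degree assertion holds whp by a Chernoff bound. Heads have degree one in $\Gamma$, so a cycle of length $2j$ passes through $j$ tails and $j$ blocks. The expected number of these cycles is at most
\[
|W|^jN^j(m/|W|)^{2j}=(m\Delta)^j.
\]
Hence whp $\Gamma$ has at most $n^{o(1)}$ cycles of length at most eight. Every non-regular tail is within distance four of such a cycle, and the maximum degree of $\Gamma$ is $n^{o(1)}$.
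\end{proof}

Fix such a block system, and now sample $G=G(n,p)$. A \emph{frame} in a block $D$ consists of $2h$ disjoint chains of length $L$, grouped into $h$ anticomplete pairs. Their first entries must be the heads of $D$, and their other entries must be tails of $D$.

\begin{lemma}[Existence of frames]\label{lem:frames}
Whp every block contains a frame.
\end{lemma}

\begin{proof}
Split the heads of a block into two sets of size $h$. If the non-edges between them contain no perfect matching, Hall's theorem gives subsets of sizes $s$ and $h+1-s$, for some $1\le s\le h$, that are completely joined in $G$. Since $qh\ge\log^2n$, this has probability at most
\[
2\sum_{1\le s\le(h+1)/2}h^{2s}e^{-qsh/2}=o(1/n).
\]

Given a perfect matching, split the tails of the block into $2h(L-1)$ pools of size $h$, one for each position still to be filled. Extend the chains one entry at a time, choosing from the corresponding pool a vertex with no neighbour in the current partner chain. The pairs inspected at a step have not been inspected before, so the step fails with probability at most $(1-q^L)^h\le e^{-\log^2n}$. A union bound over steps and blocks completes the proof.
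\end{proof}

In every block that has a frame, select one uniformly, independently given $G$. For a tail $u$, let $w(u)$ be the sum of $g_j$ over its occurrences in the selected frames, where $j$ is the position of the occurrence. Call $u$ \emph{good} if it is regular and
\[
w(u)\ge(1/2+3\delta)\log n.
\]

\begin{lemma}[Most tails are good]\label{lem:good}
There is $c=c(\eps)>0$ such that whp at most $n^{1-c}$ tails are not good.
\end{lemma}

\begin{proof}
Let $u$ be regular. The blocks containing $u$ share no pair of vertices, so their contributions to $w(u)$ are independent and lie in $[0,g]$. By symmetry among the tails of a block, $u$ occupies each position $j\in\{2,\ldots,L\}$ in that block with probability $(1-o(1))2h/m$. By \eqref{eq:ratio},
\[
\E[w(u)]=(1+o(1))\frac{2k}{|W|}\Phi_z\ge(1-o(1))\frac{1-\eps/2}{1-\eps}\cdot\frac{\log n}2\ge\Bigl(\frac12+4\delta-o(1)\Bigr)\log n.
\]
Since $g$ is constant, a Chernoff bound shows that $u$ fails to be good with probability $n^{-\Omega(1)}$. Markov's inequality and Lemma~\ref{lem:blocks} give the claim.
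\end{proof}

\subsection{Poorly covered pairs}

Let $\mathcal F$ record the selected frames and the status of every pair contained in a block. We condition on an outcome satisfying the conclusions of Lemmas~\ref{lem:frames} and~\ref{lem:good}. All other pairs remain independent, with edge probability $p$. List the anticomplete pairs of chains as $(A_i,B_i)$, $1\le i\le k$, and let $x_i,y_i$ be their heads.

Let $u$ be a tail and $v\ne u$ any vertex. An index $i$ is \emph{available} for $(u,v)$ if $u\in A_i\cup B_i$, $v\notin A_i\cup B_i$, and $v$ is adjacent to no predecessor of $u$ in its chain. Call the ordered pair $(u,v)$ \emph{poor} if fewer than
\[
K:=\lceil\delta\log n/g\rceil
\]
indices are available for it.

\begin{lemma}[Joint bound for poor pairs]\label{lem:poor}
Let $(u_1,v_1),\ldots,(u_r,v_r)$ be distinct ordered pairs, where $r\le4$, each $u_s$ is good and $v_s\ne u_s$. Then
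\[
\Prob(\text{all $r$ pairs are poor}\mid\mathcal F)\le n^{-r(1/2+\delta)}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the set of vertices in these pairs. For each $s$, discard every block containing $u_s$ that is the first step of a path in $\Gamma$ of length at most four from $u_s$ to another vertex of $T$. By regularity, at most seven blocks are discarded for each $s$. For every remaining block $D$ whose frame uses $u_s$, let $P_{s,D}$ be the set of predecessors of $u_s$ in that frame, and put
\[
E_{s,D}:=\{v_sx:x\in P_{s,D}\}.
\]
Note that $D\cap T=\{u_s\}$. In particular, $v_s\notin D$ and $P_{s,D}\cap T=\varnothing$.

No pair $v_sx\in E_{s,D}$ lies in a block $D'$, since the path $u_s,D,x,D',v_s$ would have caused $D$ to be discarded.

The sets $E_{s,D}$ are also pairwise disjoint. Indeed, a pair common to $E_{s,D}$ and $E_{s',D'}$ has exactly one endpoint in $T$. Hence $v_s=v_{s'}$, and the other endpoint $x$ lies in $D\cap D'$. If $s=s'$, regularity gives $D=D'$. If $s\ne s'$, then $u_s\ne u_{s'}$ and $D\ne D'$, and the path $u_s,D,x,D',u_{s'}$ would have caused $D$ to be discarded.

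Let $Y_{s,D}$ indicate that $E_{s,D}$ contains no edge. Given $\mathcal F$, these variables are independent. If $u_s$ has position $j$ in the frame of $D$, then
\[
\E[z^{Y_{s,D}}\mid\mathcal F]=1-(1-z)q^{j-1}=e^{-g_j}.
\]
The blocks with $Y_{s,D}=1$ supply distinct available indices for $(u_s,v_s)$. If all pairs are poor, the sum $Y$ of the indicators is therefore less than $rK$. By Markov's inequality, this has conditional probability at most
\[
z^{-rK}\E[z^Y\mid\mathcal F]\le\prod_{s=1}^re^{gK+7g-w(u_s)}\le\bigl(e^{8g}n^{-1/2-2\delta}\bigr)^r\le n^{-r(1/2+\delta)}.\qedhere
\]
\end{proof}

\begin{lemma}[Exceptional vertices]\label{lem:exceptional}
Whp there is a set $R\subseteq W$ of size at most $n^{1-\Omega(1)}$ such that all distinct $u,v\in W\setminus R$ have the following properties.
\begin{enumerate}
\item[(a)] At least one of $(u,v)$ and $(v,u)$ is not poor.
\item[(b)] For every $i$, at least one of $(u,x_i)$ and $(u,y_i)$ is not poor.
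\item[(c)] If a head $x$ shares a block with $u$, then $(u,x)$ is not poor.
\item[(d)] Among the heads $x$ sharing a block with $u$, at most three make $(v,x)$ poor.
\end{enumerate}
\end{lemma}

\begin{proof}
Put into $R$ all tails that are not good, and all good tails involved in a violation of (a), (b) or (c) among good tails. Each tail shares a block with $n^{o(1)}$ heads. By Lemma~\ref{lem:poor}, the expected numbers of violations are at most $n^{1-2\delta}$, $n^{1-2\delta}$ and $n^{1/2-\delta+o(1)}$, respectively. Markov's inequality and Lemma~\ref{lem:good} bound $|R|$. The case $r=4$ shows that (d) fails for some pair of good tails with probability at most $n^{2+o(1)}n^{-2-4\delta}=o(1)$.
\end{proof}

\subsection{Choosing the sides}\label{sec:sides}

\begin{proposition}[Upper bound for cubicity]\label{prop:upper}
Under \eqref{eq:range}, for every fixed $\eps\in(0,1/2)$, whp
\[
\cub(G(n,p))\le\frac{n}{2(1+(1-2\eps)\rho)}.
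\]
\end{proposition}

\begin{proof}
Fix the graph, the frames and a set $R$ as in Lemma~\ref{lem:exceptional}. Use one coordinate for each vertex of $R$. We apply Lemma~\ref{lem:chain-cube} to each pair $(A_i,B_i)$, and decide as follows which chain a vertex outside $A_i\cup B_i$ faces.
\begin{enumerate}
\item If $v\in W\setminus R$ and $(v,x)$ is poor for some $x\in\{x_i,y_i\}$, then $v$ faces the chain of $x$. This is unambiguous by (b). We call the choice \emph{forced}.
\item Every other choice of a tail is made by its own fair coin.
\item For each $i<j$, one fair coin orients the four-cycle $x_i,x_j,y_i,y_j$ cyclically. As in Proposition~\ref{prop:matching}, each of these heads faces the chain of its out-neighbour.
\end{enumerate}
All coins are independent.

Whatever the coins show, all non-edges between heads are separated. The same is true of a non-edge $ux$ where $u\in W\setminus R$, $x$ is a head and $(u,x)$ is poor. Indeed, $u$ lies outside the block of $x$ by (c), so it is forced to face the chain of $x$.

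By (a), every other non-edge disjoint from $R$ can be written as $uv$, where $u$ is a tail and $(u,v)$ is not poor. Fix one such ordering. If $i$ is available for $(u,v)$ and $v$ faces the chain containing $u$, then coordinate $i$ separates $uv$. By (d), the choice of $v$ is forced for at most three available indices. Select $K-3$ available indices with unforced choices, and let $F_{uv}$ be the event that $v$ faces the wrong chain at all of them. These choices use distinct coins, so $\Prob(F_{uv})=2^{3-K}$.

The coin of a tail $v$ in coordinate $i$ affects only events $F_{uv}$ with $u\in A_i\cup B_i$, and hence at most $2L$ events. A four-cycle coin governs four choices and affects at most $8L$ events. Each event thus shares a coin with fewer than $8LK$ others. Since $2^K=n^{\Omega(1)}$ and $LK=n^{o(1)}$, we have $e\,2^{3-K}\cdot8LK\le1$. By the local lemma, some outcome of the coins avoids every $F_{uv}$.

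Consequently,
\[
\cub(G)\le k+|R|\le\frac{n}{2(1+(1-\eps)\rho)}+n^{1-\Omega(1)}.
\]
The asserted bound exceeds the first term on the right by at least $\eps\rho n/(2(1+\rho)^2)=n^{1-o(1)}$, which absorbs the second term.
\end{proof}

\section{Boxicity and cubicity in asymptotic regimes}\label{sec:regimes}

The two bounds determine the dimension as well as its distance from $n/2$. We state this first, and then extend the leading term to much denser graphs.

\subsection{Sharp asymptotics}

\begin{theorem}[Boxicity and cubicity]\label{thm:sharp}
Let $G=G(n,p)$ with $\min\{p,1-p\}=n^{-o(1)}$. Then whp both $\bx(G)$ and $\cub(G)$ equal
\[
\frac{n\log n}{2\log n+(4+o(1))\Phi(1-p)},
\]
where $\Phi$ is defined in \eqref{eq:Phi}. In particular, for fixed $p\in(0,1)$, whp both equal
\[
\frac n2-\bigl(\Phi(1-p)+o(1)\bigr)\frac n{\log n}.
\]
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:lower} and~\ref{prop:upper} with $\bx(G)\le\cub(G)$, and let $\eps\downarrow0$. For fixed $p$ we have $\rho\to0$, and expanding the fraction gives the second formula.
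\end{proof}

\subsection{The transition and the very dense regime}

\begin{theorem}[Leading term]\label{thm:leading}
Let $G=G(n,p)$ with $p=n^{-o(1)}$ and $n(1-p)\to\infty$. Then whp both $\bx(G)$ and $\cub(G)$ equal
\[
(1+o(1))\,\frac n2\cdot\frac{3p\log n}{3p\log n+\pi^2}.
\]
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that $p$ converges and that one of the cases below holds for all $n$.

Suppose that $q\ge\log^{-2}n$. Theorem~\ref{thm:sharp} gives the value $(1+o(1))n/(2(1+\rho))$. It remains to note that $1+\rho\sim1+\pi^2/(3p\log n)$. This follows from \eqref{eq:Phi-limits} if $p\to0$, and otherwise both sides tend to one.

Suppose now that $q<\log^{-2}n$. The vertices missed by a maximal matching of the complement span no non-edge, so by Lemma~\ref{lem:basic}(b) there are $o(n)$ of them. Proposition~\ref{prop:matching} gives $\cub(G)\le(1/2+o(1))n$.

For the lower bound, take $\ell$ from Lemma~\ref{lem:basic}, and let $\kappa$ be the largest number of common non-neighbours of two vertices. We claim that $\ell\kappa=o(nq)$ whp. If $q\ge n^{-2/3}$, this follows from $\ell\le\log n$ and the Chernoff estimate $\kappa=O(nq^2+\log n)$. If $q<n^{-2/3}$, it follows from $\ell\le5$ and $\Prob(\kappa\ge7)\le n^2(nq^2)^7=o(1)$.

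Cover the non-edges by $2\bx(G)=O(n)$ chains as in Lemma~\ref{lem:box-chain}. Each chain covers at most $\ell\kappa$ pairs that do not contain its head. The vertices that are not heads therefore span $o(n^2q)$ non-edges. By Lemma~\ref{lem:basic}(b), there are $o(n)$ such vertices, and so $2\bx(G)\ge n-o(n)$.
\end{proof}

Table~\ref{tab:regimes} lists the resulting values.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}ll@{}}
\toprule
Regime & Boxicity and cubicity\\
\midrule
$p=n^{-o(1)}$, $p\log n\to0$ & $\bigl(\frac3{2\pi^2}+o(1)\bigr)np\log n$\\
$p\log n\to c\in(0,\infty)$ & $\bigl(\frac{3c}{6c+2\pi^2}+o(1)\bigr)n$\\
$p$ fixed & $\frac n2-(\Phi(q)+o(1))\frac n{\log n}$\\
$q\to0$, $q=n^{-o(1)}$ & $\frac n2-(1+o(1))\frac{qn}{\log n}$\\
$q\to0$, $nq\to\infty$ & $\bigl(\frac12+o(1)\bigr)n$\\
\bottomrule
\end{tabular}
\caption{Values given by Theorems~\ref{thm:sharp} and~\ref{thm:leading}, with $q=1-p$.}
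\label{tab:regimes}
\end{table}

\section{Chordality and the chromatic number}\label{sec:chord}

If $I$ is independent in $G$, adding all edges within $V\setminus I$ produces a split graph, which is chordal and retains every non-edge meeting $I$. Doing this for each colour class gives the bound $\chord(G)\le\chi(G)$ of \cite{mckee}. We show that, for a random graph, all but a few non-edges of any chordal supergraph meet a set hardly larger than a maximum independent set.

\subsection{Structure of chordal supergraphs}

A \emph{perfect elimination ordering} is a vertex ordering in which the later neighbours of every vertex form a clique. We use two classical facts about chordal graphs \cite{dirac,rtl}. First, for any clique there is a perfect elimination ordering that ends with this clique. Second, every perfect elimination ordering has the \emph{path property}: two vertices are adjacent if they are joined by a path whose internal vertices precede both.

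\begin{lemma}[Non-edges of a chordal supergraph]\label{lem:chord}
Let $s,h,\ell$ be positive integers with $3\ell\le n$. Suppose that $G$ has no anticomplete sets of sizes $\ell$ and $\ell$, and none of sizes $s$ and $h$. For every chordal supergraph $H$ of $G$ on $V$, there is a set $A\subseteq V$ such that all components of $G[A]$ have at most $s$ vertices, and at most $4\ell h$ non-edges of $H$ are disjoint from $A$.
\end{lemma}

\begin{proof}
Let $X$ consist of the first $3\ell$ vertices in a perfect elimination ordering of $H$. Some component $C$ of $G[X]$ has at least $\ell$ vertices. Otherwise a union of components would have size in $[\ell,2\ell)$ and would be anticomplete to the rest of $X$. By the path property, the vertices outside $X$ with a $G$-neighbour in $C$ form a clique $S$ of $H$. Fewer than $\ell$ vertices lie outside $X\cup S$, so $|V\setminus S|<4\ell$.

Now take a perfect elimination ordering of $H$ ending with $S$. Let $C(u)$ be the component of $u$ in the subgraph of $G$ induced by $u$ and all earlier vertices, and put
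\[
A:=\{u:|C(u)|\le s\}.
\]
A component of $G[A]$ with last vertex $u$ is contained in $C(u)$, so it has at most $s$ vertices.

Let $uv$ be a non-edge of $H$ disjoint from $A$, with $u$ before $v$. Then $u\notin S$, which leaves fewer than $4\ell$ possibilities for $u$. By the path property, $v$ has no $G$-neighbour in $C(u)$. As $|C(u)|>s$, there are fewer than $h$ possibilities for $v$.
\end{proof}

\subsection{Asymptotic chordality}

\begin{theorem}[Chordality]\label{thm:chord}
Let $G=G(n,p)$, where $np\to\infty$ and $p$ is bounded away from one. Then whp
\[
\chord(G)=(1+o(1))\chi(G)=(1+o(1))\frac{n\log(1/q)}{2\log(np)}.
\]
\end{theorem}

\begin{proof}
Put $d:=np$, $\lambda:=\log(1/q)=\Theta(p)$ and $k_0:=2\log d/\lambda$. Then $k_0\to\infty$ and $k_0=\Theta(n\log d/d)$. The theorems of Bollob\'as \cite{bollobas} and \L uczak \cite{luczak} state that $\chi(G)=(1+o(1))n/k_0$ whp in this range. This gives the upper bound.

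For the lower bound, fix $\eps\in(0,1/4)$ and set
\[
\ell:=\lceil2k_0\rceil,\qquad s:=\lceil\eps k_0\rceil,\qquad h:=\lceil nd^{-\eps}\rceil,\qquad a:=\lceil(1+3\eps)k_0\rceil.
\]
Each of $en/\ell$, $en/s$ and $en/a$ is $o(d)$. Moreover, $\ell=o(n)$ and $s=o(h)$. The expected numbers of anticomplete pairs of the two kinds in Lemma~\ref{lem:chord} are at most
\[
\binom n\ell^2e^{-\lambda\ell^2}\le d^{-2\ell}
\qquad\text{and}\qquad
\binom ns\binom nhe^{-\lambda sh}\le d^s(ed^{-\eps})^h.
\]
Both tend to zero, so the lemma applies whp.

Next, suppose that $a$ vertices induce a graph with components of size at most $s$. The components can be grouped into at most $r:=\lceil a/s\rceil=O_\eps(1)$ pairwise anticomplete classes of size at most $2s$. At least $a(a-2s)/2$ pairs join different classes. The probability that such a set exists is therefore at most
\[
\binom na r^ae^{-\lambda a(a-2s)/2}\le\bigl(re^\lambda d^{-\eps}\bigr)^a=o(1).
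\]
Hence whp every set $A$ supplied by Lemma~\ref{lem:chord} has fewer than $a$ elements.

Finally, let $G$ be the intersection of $t$ chordal graphs. We may assume that $t\le n/k_0$, since otherwise the required bound holds. Let $A_1,\ldots,A_t$ be the corresponding sets. The vertices outside their union span at most $4t\ell h=O(nh)=o(n^2)$ non-edges of $G$. Since $q$ is bounded away from zero, Lemma~\ref{lem:basic}(b) shows that there are fewer than $\eps n$ such vertices. Thus $ta\ge(1-\eps)n$, and letting $\eps\downarrow0$ completes the proof.
\end{proof}

\section{Conclusion and open directions}\label{sec:conclusion}

We have determined the asymptotic boxicity, cubicity and chordality of almost all graphs. In each case a simple construction gives the leading term: a matching in the complement for boxes and cubes, and a proper colouring for chordal graphs. For boxes and cubes, longer chains save a further term of order $n/\log n$, with a coefficient given by the Euler product. This saving reaches the leading order when $p$ falls to order $1/\log n$.

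Our results on boxicity and cubicity do not cover $p=n^{-\alpha}$ with fixed $\alpha>0$. The chains then have polynomial length, and our construction no longer applies. It would be interesting to know whether the two parameters still agree asymptotically in that range. We have also not determined the second term when $q$ is polynomially small. Finally, Theorem~\ref{thm:sharp} shows that $\cub(G)-\bx(G)=o(n/\log n)$ for almost all graphs, and the true order of this difference remains open.

\end{document}
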